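\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathbb Q}\newcommand{\CC}{\mathbb C}\newcommand{\kk}{\mathbf k}
\newcommand{\krv}{\mathfrak{krv}}\newcommand{\dmr}{\mathfrak{dmr}}\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Gin}{\mathfrak G_{\mathrm{inert}}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\ad}{\operatorname{ad}}\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Double shuffle series and the associator equations]{Double shuffle series and the associator equations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

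\begin{abstract}
Enriquez and Furusho showed that Racinet's Lie algebra $\dmr_0$ consists of special derivations and is stable under the transposition $(0\,\infty)$. Its behavior under the rest of $\mathfrak S_3$ was left open. We prove: (a) elements of $\dmr_0$ satisfy the duality equation on every pair of matrices, of any size, whose sum is a scalar plus a matrix of rank $\leq2$; (b) they are fixed by all of $\mathfrak S_3$ modulo the identities of $3\times3$ matrices; (c) double shuffle series satisfy the duality, hexagon and pentagon equations in every representation of dimension $\leq3$; (d) the regularized double shuffle relations imply the duality relation for every multiple zeta value of height $\leq2$. These statements hold more generally in the Kashiwara--Vergne setting. We also show that speciality requires neither the shuffle relations nor tangentiality at $0$.
\end{abstract}
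\maketitle

\section*{Introduction}

\subsection{Context and motivation}

The Grothendieck--Teichm\"uller, double shuffle and Kashiwara--Vergne Lie algebras (\cite{Dr,R,AT}) are related by inclusions
$$\grt_1\subset\dmr_0\subset\krv,$$
which are expected to be equalities. The first one is proved in \cite{F}. The second one follows from \cite{S1} and the first half of the main theorem of \cite{EF}, which reads as follows.

(i) The derivation attached to an element of $\dmr_0$, which is tangential at $0$ and $1$ by construction, is tangential at $\infty$. This was announced in \cite{Ec} and is also proved in \cite{S2,Kaw}.

(ii) The transposition $(0\,\infty)$ maps $\dmr_0$ to itself.

It is now known that $(0\,\infty)$ fixes $\dmr_0$ pointwise (\cite{S2,Re}, see also \cite{KM}). The effect of the other elements of $\mathfrak S_3$ is left open in \cite[\S16]{EF}, and no transposition is known to fix $\krv$ pointwise. Invariance under $(0\,1)$ is the duality of multiple zeta values, and deducing it from the double shuffle relations is an open problem (\cite{IKZ}, \cite[Open problem 7.2]{Ba}). This deduction has been carried out for sums of fixed weight, depth and height (\cite{Kaj}), for double zeta values (\cite{KT}), and for some further families (\cite{Li,Ki}).

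The present paper has three aims:

(1) to prove (i) for a larger class of derivations, which are not assumed to be of Lie type or to be tangential at $0$;

(2) to extend (ii) to the other elements of $\mathfrak S_3$ and to all of $\krv$, in every weight and depth, after evaluation on matrices subject to a rank condition;

(3) to deduce Drinfeld's three equations for double shuffle series in dimension $\leq3$.

We do not prove that $\dmr_0$ is $\mathfrak S_3$-stable. Rem.~\ref{rem:limit} shows where our method stops.

\subsection{The Lie algebras}

Let $\V:=\Q\langle e_0,e_1\rangle$ and $e_\infty:=-e_0-e_1$. For $f\in\V$, let $(f|w)$ be the coefficient of the word $w$, let $|f|$ be the class of $f$ in $|\V|:=\V/[\V,\V]$, and define $f',f''$ by $f=(f|1)+f'e_0+f''e_1$.

The subalgebra $\W:=\Q\oplus\V e_1$ is freely generated by the elements $z_k:=e_0^{k-1}e_1$, $k\geq1$. The harmonic coproduct $\Delta^\W$ is the algebra morphism $\W\to\W^{\otimes2}$ for which
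$$Z:=1-\sum_{k\geq1}z_kt^k\in\W[[t]]$$
is group-like. Set $\gamma_f:=\sum_{n\geq 1}(f|z_n)e_1^n/n$. Then $\dmr_0$ is spanned by the homogeneous Lie polynomials $a$ of degree $\geq3$ such that $a''e_1+\gamma_a$ is primitive for $\Delta^\W$.

Let $\mathfrak G$ be the space of Lie polynomials without linear term. Let $\Gin$ be the set of $a\in\mathfrak G$ such that $[a,e_0]+[b_a,e_\infty]=0$ for a (unique) $b_a\in\mathfrak G$. Writing
$$(a_0,a_1,a_\infty):=(a,0,b_a),$$
one identifies $\Gin$ with the space of triples in $\mathfrak G^3$ such that $\sum_i[a_i,e_i]=0$, modulo the diagonal. The group $\mathfrak S_3$ acts on $\V$ by $\sigma(e_i):=e_{\sigma(i)}$, and on triples by $(\sigma\cdot a)_{\sigma(i)}:=\sigma(a_i)$. The transposition $(0\,\infty)$ acts by the involution $\mathrm{Lie}\,\Theta$ of \cite{EF}, and $(0\,1)\cdot a=-a(e_1,e_0)$.

For $a\in\Gin$, set
\begin{equation}\label{uv}
u:=a_0-a_\infty,\qquad v:=a_1-a_\infty,\qquad \dv(a):=|u'e_0+v''e_1|,
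\end{equation}
so that $a=u-v$ and $[u,e_0]+[v,e_1]=0$.

\begin{defn}
$\krv$ is the span of the homogeneous $a\in\Gin$ of degree $n\geq3$ such that $\dv(a)$ is proportional to $|(e_0+e_1)^n-e_0^n-e_1^n|$. The subspace $\krv^0\subset\krv$ is the kernel of $\dv$.
\end{defn}

Thus $\krv$ is the part of degree $\geq3$ of the Lie algebra $\krv_2$ of \cite{AT}. By Lem.~\ref{lem:krv}, it does not depend on which two of the $e_i$ serve as generators.

\subsection{The torsors}

Let $\kk$ be a commutative $\Q$-algebra and $\mu\in\kk$. For a graded space $E$, set $\hat E_\kk:=\prod_nE_n\otimes\kk$. Let $\mathcal G:=\exp\hat{\mathfrak G}_\kk$. Then $\mathsf{DMR}_\mu(\kk)$ is the set of $\Phi\in\mathcal G$ such that $e^{\gamma_\Phi}(1+\Phi''e_1)$ is group-like for $\Delta^\W$ and $(\Phi|e_0e_1)=\mu^2/24$. The set $\mathsf M_\mu(\kk)$ of associators consists of the $\Phi\in\mathcal G$ satisfying
\begin{gather}
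\Phi(e_1,e_0)\Phi(e_0,e_1)=1,\tag{D}\\
e^{\mu e_0/2}\Phi(e_\infty,e_0)e^{\mu e_\infty/2}\Phi(e_1,e_\infty)e^{\mu e_1/2}\Phi(e_0,e_1)=1,\tag{H}\\
\Phi(e_{12},e_{23})\Phi(e_{34},e_{45})\Phi(e_{51},e_{12})\Phi(e_{23},e_{34})\Phi(e_{45},e_{51})=1.\tag{P}
\end{gather}
Here the $e_{ij}=e_{ji}$ generate the Lie algebra $\mathfrak p_5$, with relations $\sum_{j\neq i}e_{ij}=0$, and $[e_{ij},e_{kl}]=0$ for distinct $i,j,k,l$.

For $a\in\hat{\mathfrak G}_\kk$, let $D_a$ be the derivation $e_0\mapsto[a,e_0]$, $e_1\mapsto0$, and set $s_a(f):=D_a(f)+fa$. The operators $\exp(s_a)$ are the left translations of the group law $g\circledast h=h(ge_0g^{-1},e_1)g$ on $\mathcal G$. We use the following known results.

\begin{thm}\label{thm:known}
(a) (\cite{F,S1,EF}) One has $\grt_1\subset\dmr_0\subset\krv$.

(b) (\cite[\S\S5, 6]{Dr}) $\mathfrak S_3$ fixes $\grt_1$ pointwise. For odd $n\geq3$, there is $\sigma_n\in\grt_1$ of degree $n$ with $(\sigma_n|z_n)=1$. The set $\mathsf M_\mu(\kk)$ is nonempty and is stable under $\exp(s_a)$ for $a\in(\widehat{\grt}_1)_\kk$.

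(c) (\cite[Thm.~I]{R}, \cite{F}) Every element of $\mathsf{DMR}_\mu(\kk)$ has the form $\exp(s_a)\Phi_0$, with $a\in(\widehat{\dmr}_0)_\kk$ and $\Phi_0\in\mathsf M_\mu(\kk)$.
\end{thm}

It follows that $\mathsf{DMR}_\mu(\kk)$ is contained in
$$\mathsf{KV}_\mu(\kk):=\{\exp(s_a)\Phi_0\mid a\in\widehat{\krv}_\kk,\ \Phi_0\in\mathsf M_\mu(\kk)\}.$$

\subsection{Summary of the results}

\subsubsection{Inertia}

\begin{thm}\label{thm:A}
Let $D$ be a derivation of the associative algebra $\V$ with $D(e_1)=0$ and $D(e_0)\in\V e_1\V$. If $D|_\W$ is a coderivation of $\Delta^\W$, then $D(e_0)\in[\V,e_0]$ and $D(e_\infty)\in[\V,e_\infty]$.
\end{thm}

For $a\in\dmr_0$, the derivation $D_a+\ad_{\gamma_a}$ satisfies these assumptions (see \cite[\S4.3]{EF}). Applying the PBW projection from $\V$ to Lie polynomials, which commutes with $\ad_{e_\infty}$, one recovers (i).

\subsubsection{The action of $\mathfrak S_3$}

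The \emph{reduced rank} of $X\in M_N(\CC)$ is $\min_{\lambda\in\CC}\operatorname{rank}(X-\lambda)$; it is at most $N-1$. A \emph{block} of a word is a maximal run of equal letters.

\begin{defn}
Define graded two-sided ideals $\mathcal J,\mathcal I,\mathcal B$ of $\V$ as follows.

(a) $\mathcal J$ consists of the polynomials vanishing on all pairs $(X_0,X_1)$ of complex matrices, of any size, such that $X_0+X_1$ has reduced rank $\leq2$.

(b) $\mathcal I$ consists of the polynomials vanishing on $M_3(\CC)^2$, so that $\mathcal J\subset\mathcal I$.

(c) $\mathcal B$ is spanned by the words with at least five blocks.
\end{defn}

\begin{thm}\label{thm:B}
Let $a\in\krv$, for instance $a\in\dmr_0$. Then:

(a) $a(e_0,e_1)+a(e_1,e_0)\in\mathcal J$;

(b) $\sigma\cdot a\equiv a$ mod $\mathcal I$ for every $\sigma\in\mathfrak S_3$;

(c) $a(e_0,e_1)+a(e_1,e_0)\in\mathcal B$.
\end{thm}

\subsubsection{Torsor consequences}

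An equation between series \emph{holds in} a complex representation if, after tensoring with $\kk$, each homogeneous component of the difference of its two sides acts by zero. Choosing a $\Q$-basis of $\kk$, one sees that an equation holds in all representations of $\V$ of dimension $\leq 3$ if and only if it holds modulo $\hat{\mathcal I}_\kk$. The analogous statement is true for $\mathcal J$.

\begin{thm}\label{thm:C}
Let $\Phi\in\mathsf{KV}_\mu(\kk)$, for instance $\Phi\in\mathsf{DMR}_\mu(\kk)$. Then:

(a) equation (D) holds modulo $\hat{\mathcal J}_\kk$ and modulo $\hat{\mathcal B}_\kk$;

(b) equations (D) and (H) hold in every representation of $\V$ of dimension $\leq3$;

(c) equation (P) holds in every representation of $\mathfrak p_5$ of dimension $\leq3$.
\end{thm}

For an index $\underline k=(k_1,\ldots,k_r)$ with $k_r\geq2$, set $\zeta_\Phi(\underline k):=(-1)^r(\Phi|z_{k_r}\cdots z_{k_1})$. The \emph{height} of $\underline k$ is the number of its entries $\geq2$. The dual index $\underline k^\dagger$ is obtained by reversing the word $z_{k_r}\cdots z_{k_1}$ and exchanging $e_0,e_1$.

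\begin{cor}\label{cor:D}
If $\Phi\in\mathsf{DMR}_\mu(\kk)$, then $\zeta_\Phi(\underline k)=\zeta_\Phi(\underline k^\dagger)$ for every $\underline k$ of height $\leq2$.
\end{cor}

\subsection{Organization of the text}

All the proofs use the multiplication of $Z$ by a scalar series. In \S1, we introduce this operation and prove Thm.~\ref{thm:A}. In \S2, we attach to each element of $\krv^0$ a cyclic polynomial invariant under it. In \S3, we combine this invariance with the fact that $M\mapsto{}^tM^{-1}$ is an inner automorphism of $\mathrm{PGL}_2$, and obtain Thm.~\ref{thm:B}. Thm.~\ref{thm:C} and Cor.~\ref{cor:D} are derived in \S4.

Several ingredients come from earlier work. The description of special derivations by cyclic polynomials goes back to \cite[\S6]{Dr}. The formula for $Z^{-1}$ and the equivariance of $\dv$ appear in \cite{Re}. Prop.~\ref{prop:inv} is a cyclic form of the link between the Kashiwara--Vergne equations and harmonic products with a factor of depth one, found in \cite{S1,HR,KM}. In the convolution picture of \cite{DT}, multiplying $Z$ by a scalar is a version of Katz's middle convolution \cite{Kat}.

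\section{Scalar multipliers and inertia}

The purpose of this section is to define the automorphisms $m_f$ of $\W$ and to prove Thm.~\ref{thm:A}.

\subsection{The automorphisms $m_f$}

Define derivations $\partial$ and $p_m$ ($m\geq1$) of $\W$ by
$$\partial Z:=t^2\,dZ/dt,\qquad p_mZ:=t^mZ.$$
Thus $\partial z_k=(k-1)z_{k-1}$, $p_1z_1=-1$, and $p_1z_k=z_{k-1}$ for $k\geq2$. Evaluating on $Z$ gives
\begin{equation}\label{comm}
[\partial,p_m]=-m\,p_{m+1}.
\end{equation}
The $p_m$ commute with each other and lower the degree. For a scalar series $f=\exp(\sum_mc_mt^m)$, the operator $m_f:=\exp(\sum_mc_mp_m)$ is therefore well defined. It is the automorphism $Z\mapsto fZ$ of $\W$, or of $\W\otimes\CC$ if the $c_m$ are complex.

Since $Z=1-t(1-te_0)^{-1}e_1=(1-te_0)^{-1}(1-te_0-te_1)$, one has
\begin{equation}\label{inv}
Z^{-1}=1+t\bigl(1-t(e_0+e_1)\bigr)^{-1}e_1 .
\end{equation}

\subsection{Proof of Thm.~\ref{thm:A}}

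Write $D(e_0)=\sum_{i,j\geq0}e_0^ie_1w_{ij}e_0^j$ with $w_{ij}\in\W$, and set $W(s,s'):=\sum s^is'^jw_{ij}$. Then
\begin{equation}\label{Dz}
D(z_k)=\sum_{p+q=k-2}\ \sum_{i,j}z_{p+i+1}\,w_{ij}\,z_{q+j+1}.
\end{equation}

We first show that $D$ commutes with the $m_f$. Let $\W_+:=\V e_1$. One has $p_m=(\mathrm{id}\otimes\pi_m)\Delta^\W$, where $\pi_m$ is the linear form vanishing on $\Q+\W_+^2$ with $\pi_m(z_k)=-\delta_{km}$. By \eqref{Dz}, $D(\W)\subset\W_+^2$, so $\pi_mD=0$. As $D$ is a coderivation, it commutes with each $p_m$, hence with each $m_f$.

Next we show that $W(s,s)=0$. Put $\nu:=1/t$. Let $\theta$ be an algebra morphism with source $\W$ such that $\theta(Z)=1-\sum_lR_l/(\nu-s_l)$, the $s_l$ being finitely many distinct scalars. This means that $\theta(z_k)=\sum_ls_l^{k-1}R_l$, and \eqref{Dz} gives
$$\theta(DZ)=-\sum_{l,m}\frac{R_l\,\theta(W(s_l,s_m))\,R_m}{(\nu-s_l)(\nu-s_m)}.$$
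In the partial fraction expansion of $\theta(DZ)$, the coefficient of $(\nu-s_l)^{-2}$ is therefore
\begin{equation}\label{pole}
-R_l\,\theta(W(s_l,s_l))\,R_l .
\end{equation}

Choose $M>\deg D(e_0)$, let $R_1,\ldots,R_M$ be free noncommuting variables, and take $s_l:=l$. For $\lambda\in\Q$, let $f:=1-\lambda/\nu$. The morphism $\theta m_f$ is of the same type as $\theta$: it has an additional pole at $0$, and $R_l$ is replaced by $(1-\lambda/l)R_l$. Moreover, $\theta m_f(DZ)=f\,\theta(DZ)$. Compare the coefficients \eqref{pole} on both sides and cancel the factors $R_l$. For $\lambda\neq l$, this gives
$$(1-\lambda/l)\,\theta m_f(W(l,l))=\theta(W(l,l)).$$
The left-hand side is polynomial in $\lambda$, so the equality extends to $\lambda=l$. Hence $\theta(W(l,l))=0$. By the invertibility of the Vandermonde matrix, $\theta$ is injective on $\Q\langle z_1,\ldots,z_M\rangle$. The polynomial $W(s,s)$, of degree $<M$, thus vanishes at $1,\ldots,M$ and is zero.

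It follows that $s-s'$ divides $W(s,s')$, which means that $D(e_0)\in[\V,e_0]$.

Finally, replace the generators $(e_0,e_1)$ by $(e_0+e_1,-e_1)$. This leaves $\W$ unchanged and, by \eqref{inv}, replaces $Z$ by $Z^{-1}$. The group of all $m_f$ is therefore unchanged, and the same argument gives $D(e_0+e_1)\in[\V,e_0+e_1]$. \qed

\section{The Hamiltonian of an element of $\krv$}

In this section, we reduce the study of $\krv$ to that of $\krv^0$, and translate the vanishing of $\dv$ into invariance under the $m_f$.

\subsection{The function $H_a$}

Let $a\in\Gin$ be homogeneous of degree $n$, with $u,v$ as in \eqref{uv}. Set
\begin{equation}\label{P}
P_a:=\sum_ia_ie_i=ue_0+ve_1=e_0u+e_1v .
\end{equation}
The last equality says that $P_a$ is invariant under rotation of words. One has $P_{\sigma\cdot a}=\sigma(P_a)$ for $\sigma\in\mathfrak S_3$. For matrices $X_0,X_1,X_\infty$ with sum zero, set
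$$H_a(X_0,X_1,X_\infty):=\frac1{n+1}\tr P_a(X_0,X_1).$$

\begin{lem}\label{lem:H}
(a) The derivative of $H_a$ in the direction $(E,-E,0)$ is $\tr(a(X_0,X_1)E)$.

(b) $H_a$ is unchanged when scalars with sum zero are added to the $X_i$.

(c) The anti-automorphism $S:e_i\mapsto-e_i$ of $\V$ fixes $P_a$. Hence $H_a$ is unchanged when each $X_i$ is replaced by $-{}^tX_i$.
\end{lem}

\begin{proof}
Rotation invariance gives $dH_a=\tr(u\,dX_0+v\,dX_1)$. This implies (a). It implies (b) because $u$ and $v$ are sums of commutators. As $S(u)=-u$ and $S(v)=-v$, (c) follows from \eqref{P}.
\end{proof}

\begin{lem}\label{lem:krv}
(a) $\krv=\grt_1+\krv^0$.

(b) (\cite{Re}) The map $\dv$ is $\mathfrak S_3$-equivariant. Hence $\krv^0$ and $\krv$ are $\mathfrak S_3$-stable.
\end{lem}

\begin{proof}
(a) Let $a\in\krv$ have degree $n$. The part of $e_1$-degree one of $[u,e_0]+[v,e_1]=0$ shows that $u$ has no term of $e_1$-degree one. The coefficient of $|z_n|$ in $\dv(a)$ is therefore $c:=(v|z_n)=-(a|z_n)$, so $a\in\krv^0$ if and only if $c=0$. One has $c=(P_a|e_0^{n-1}e_1^2)$. Lem.~\ref{lem:H}(c) and rotation invariance then give $c=(-1)^{n+1}c$. Thus $a\in\krv^0$ if $n$ is even, and $a+c\sigma_n\in\krv^0$ if $n$ is odd.

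(b) Equivariance under $(0\,1)$ is clear. For $(1\,\infty)$, we must check that the divergence of the pair $(u-v,-v)$, computed with the generators $(e_0,e_\infty)$, is equal to $\dv(a)$. Since $f'e_0+f''e_1=(f'-f'')e_0-f''e_\infty$, this divergence is
$$|(u'-u''-v'+v'')e_0+v''e_\infty|=|u'e_0|-|u''e_0|-|v|.$$
The words ending in $e_1$ in \eqref{P} give $v=e_0u''+e_1v''$. As $|v|=0$, one gets $-|u''e_0|=|v''e_1|$, which proves the equality. The stability of $\krv$ follows from that of $\krv^0$ and from (a).
\end{proof}

\subsection{Invariance under multipliers}

Nonempty cyclic words in the $z_k$ are in bijection with cyclic words in $e_0,e_1$ containing $e_1$. We may therefore view $|\W|:=\W/[\W,\W]$ as a subspace of $|\V|$. It contains $|P_a|$.

\begin{prop}\label{prop:inv}
If $a\in\krv^0$ is homogeneous, then $m_f|P_a|=|P_a|$ for every $f\in1+t\CC[[t]]$.
\end{prop}

\begin{proof}
Consider two operators on cyclic words of length $n+1\geq4$. The first one is the sum of all deletions of a letter $e_0$; on $|\W|$, it is $\partial$. The second one, denoted $\kappa$, is the sum of all contractions of a cyclically adjacent pair $e_ie_i$ to $e_i$.

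A letter $z_k$ with $k\geq2$ contains $k-2$ pairs $e_0e_0$, and the pairs $e_1e_1$ correspond to the letters $z_1$. Hence $\kappa$ is induced by the derivation $z_1\mapsto1$, $z_k\mapsto(k-2)z_{k-1}$ for $k\geq2$. In other words, $\kappa=\partial-p_1$.

Since $P_a$ is rotation invariant, both operators can be computed at the end of its words:
$$\partial|P_a|=(n+1)|u|=0,\qquad \kappa|P_a|=(n+1)\dv(a)=0 .$$
So $p_1|P_a|=0$. By \eqref{comm}, $p_m|P_a|=0$ for all $m$, which implies the statement.
\end{proof}

\section{Symmetry in rank two}

The objective of this section is the proof of Thm.~\ref{thm:B}. Its main step is Prop.~\ref{prop:main}.

\subsection{Symmetry of $H_a$}

\begin{prop}\label{prop:main}
Let $a\in\krv^0$ be homogeneous, and let $X_0,X_1,X_\infty\in M_N(\CC)$ have sum zero.

(a) If one of the three matrices has reduced rank $\leq1$, then $H_a(X_0,X_1,X_\infty)=0$.

(b) If one of them has reduced rank $\leq2$, then $H_a(X_0,X_1,X_\infty)$ is unchanged by the exchange of the other two.
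\end{prop}

\begin{proof}
By Lem.~\ref{lem:krv}(b), we may assume that the matrix in question is $X_1$. By Lem.~\ref{lem:H}(b), we may also assume that $X_1=CR$ with $C\in M_{N,r}(\CC)$ and $R\in M_{r,N}(\CC)$, where $r=1$ in (a) and $r=2$ in (b).

The formula $\theta(we_1):=R\,w(X_0,X_1)\,C$ defines a unital algebra morphism $\theta:\W\to M_r(\CC)$, and
$$(n+1)H_a(X_0,X_1,X_\infty)=\tr\theta|P_a|.$$

(a) Here $f:=\theta(Z)$ is a scalar series, so $\theta$ is the composition of $m_f$ with the augmentation of $\W$. By Prop.~\ref{prop:inv}, $\theta|P_a|=0$.

(b) Let $\tilde\theta$ be the morphism attached in the same way to
$$\tilde X_0:=-{}^tX_\infty,\qquad\tilde C:=-{}^tR,\qquad\tilde R:={}^tC,$$
so that $\tilde X_1=-{}^tX_1$. By \eqref{inv},
$$\theta(Z)^{-1}=1+tR(1+tX_\infty)^{-1}C,$$
and the transpose of the right-hand side is $\tilde\theta(Z)$.

Every invertible $2\times2$ matrix $M$ over a commutative ring satisfies ${}^tM^{-1}=(\det M)^{-1}\varepsilon M\varepsilon^{-1}$, where $\varepsilon:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Therefore
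$$\tilde\theta=\mathrm{Ad}_\varepsilon\circ\theta\circ m_f,\qquad\text{where } f:=(\det\theta(Z))^{-1}.$$
Prop.~\ref{prop:inv} now gives the first equality in
$$H_a(X_0,X_1,X_\infty)=H_a(-{}^tX_\infty,-{}^tX_1,-{}^tX_0)=H_a(X_\infty,X_1,X_0),$$
and the second one is Lem.~\ref{lem:H}(c).
\end{proof}

\subsection{Proof of Thm.~\ref{thm:B}}

By Thm.~\ref{thm:known}(b) and Lem.~\ref{lem:krv}(a), we may assume that $a\in\krv^0$ is homogeneous. Set $c:=a-(0\,1)\cdot a=a(e_0,e_1)+a(e_1,e_0)$. Then
$$H_c(X_0,X_1,X_\infty)=H_a(X_0,X_1,X_\infty)-H_a(X_1,X_0,X_\infty).$$

(a) Fix $X_\infty$ of reduced rank $\leq2$. By Prop.~\ref{prop:main}(b), $H_c$ vanishes on the affine space $X_0+X_1=-X_\infty$. By Lem.~\ref{lem:H}(a), so does $c$.

(b) Every $3\times3$ matrix has reduced rank $\leq2$. By Prop.~\ref{prop:main}(b), $H_{\sigma\cdot a}=H_a$ on $3\times3$ matrices for every $\sigma$. Lem.~\ref{lem:H}(a) then gives the statement.

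(c) Suppose that $X_0$ and $X_1$ both have rank $\leq2$. Three applications of Prop.~\ref{prop:main}(b) give
$$H_a(X_0,X_1,X_\infty)=H_a(X_\infty,X_1,X_0)=H_a(X_1,X_\infty,X_0)=H_a(X_1,X_0,X_\infty),$$
so that $\tr P_c(X_0,X_1)=0$.

Let $h\in\{1,2\}$, and index rows and columns by $\mathbb Z/2h\mathbb Z$. Set
$$A:=\sum_s(\alpha_sE_{s,s}+\epsilon E_{s,s+1}),$$
where $\alpha_s,\epsilon$ are parameters. For $i=0,1$, let $X_i$ be obtained from $A$ by setting to zero the rows with index $s\not\equiv i$ mod $2$. Both matrices have rank $\leq h$.

The trace of a cyclic word in $X_0,X_1$ is homogeneous in $\epsilon$, of degree equal to its number of changes of letter. For a word $e_0^{k_0}e_1^{k_1}\cdots e_1^{k_{2h-1}}$ with $2h$ changes, this trace is
$$\epsilon^{2h}\sum_{j=0}^{h-1}\prod_s\alpha_{s+2j}^{k_s-1}.$$
These polynomials are linearly independent for distinct cyclic words. As $P_c$ is rotation invariant, it contains no word with two or four cyclic changes. It contains no power of a single letter either.

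Let $w$ be a word with at most four blocks. Then $we_0$ and $we_1$ have at most five cyclic changes, hence at most four, since this number is even. By \eqref{P}, $(c|w)=(P_c|we_0)-(P_c|we_1)=0$. \qed

\begin{rem}\label{rem:limit}
(a) By Prop.~\ref{prop:main}(a) and Lem.~\ref{lem:H}(a), $\krv^0$ vanishes on $2\times2$ matrices. It does not vanish on $3\times3$ matrices. Indeed, a diagonal $X_0$ and $X_1=E_{12}+E_{23}$ detect the part of $e_1$-degree two, which is nonzero for the Ihara bracket of $\sigma_3$ and $\sigma_5$.

(b) Invariance under the $m_f$ does not imply invariance under $\theta(Z)\mapsto{}^t\theta(Z)^{-1}$ when $r=3$. Consider $V:=|\sum_{\pi\in\mathfrak S_5}\mathrm{sgn}(\pi)z_{\pi(1)}\cdots z_{\pi(5)}|$. It is killed by $\partial$ and by all the $p_m$, because it is alternating and an alternating cyclic polynomial in four letters is zero. Its trace changes sign under $z_k\mapsto-{}^tz_k$, which is the linear part of the above substitution. This trace equals $5$ on $(E_{11},E_{12},E_{22},E_{23},E_{31})$.
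\end{rem}

\section{The associator equations}

In this section, we integrate Thm.~\ref{thm:B} to obtain Thm.~\ref{thm:C} and Cor.~\ref{cor:D}. We fix $\Phi=\exp(s_a)\Phi_0$, with $a\in\widehat{\krv}_\kk$ and $\Phi_0\in\mathsf M_\mu(\kk)$. Note that $D_a(e_i)=[a_i,e_i]$ for $i\in\{0,1,\infty\}$.

\subsection{Stable ideals}

Let $\mathcal K\subset\V$ be the graded ideal of polynomials vanishing on all pairs of $3\times3$ matrices which commute with a common nonscalar matrix.

\begin{lem}\label{lem:ideals}
(a) The ideals $\mathcal I,\mathcal J,\mathcal B,\mathcal K$ are stable under $D_c$ for every $c\in\Gin$.

(b) One has $\krv^0\subset\mathcal K$.
\end{lem}

\begin{proof}
(a) For a derivation $D$ of $\V$, the value of $Df$ at $X=(X_0,X_1)$ is the derivative of $f$ along the line $X_i+\epsilon\,(De_i)(X)$. The families defining $\mathcal I$ and $\mathcal K$ contain this line whenever they contain $X$. The same is true for $\mathcal J$ if $De_\infty=0$, and this applies to $D=D_c-\ad_{c_\infty}$. Inner derivations preserve all ideals, so $D_c$ preserves $\mathcal J$.

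For a word $w$, each word occurring in $D_c(w)$ is obtained from $w$ by inserting letters. This cannot decrease the number of blocks, so $D_c$ preserves $\mathcal B$.

(b) Let $c\in\krv^0$ and let $T\in M_3(\CC)$ be nonscalar. If the minimal polynomial of $T$ has degree $3$, its commutant is commutative and $c$ vanishes on it.

Otherwise, up to conjugation and addition of a scalar, $T=T_s:=E_{13}+sE_{33}$ for some $s\in\CC$. For $s\neq0$, the commutant of $T_s$ is isomorphic to $M_2(\CC)\times\CC$, on which $c$ vanishes by Rem.~\ref{rem:limit}(a). The commutant has dimension $5$ for every $s$, so these commutants form a vector bundle over the $s$-line. The case $s=0$ follows by continuity.
\end{proof}

\subsection{Duality and hexagon}

\begin{proof}[Proof of Thm.~\ref{thm:C}(a),(b)]
For $f\in\hat\V_\kk$ and $i\neq j$ in $\{0,1,\infty\}$, write $f_{ij}:=f(e_i,e_j)$. Let $\mathcal L$ be one of $\mathcal I,\mathcal J,\mathcal B$, and let $\equiv$ denote congruence modulo its completion. By Thm.~\ref{thm:B}, the congruence
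\begin{equation}\label{aij}
a_{ij}\equiv a_i-a_j
\end{equation}
holds for $\{i,j\}=\{0,1\}$, and it holds for all $i\neq j$ if $\mathcal L=\mathcal I$.

One has $(s_af)_{ij}=D^{ij}(f_{ij})+f_{ij}a_{ij}$, where $D^{ij}$ is the derivation $e_i\mapsto[a_{ij},e_i]$, $e_j\mapsto0$. If \eqref{aij} holds, then $D^{ij}$ and $D_a-\ad_{a_j}$ take congruent values on the generators $e_i,e_j$, hence everywhere. Therefore
\begin{equation}\label{transport}
(s_af)_{ij}\equiv D_a(f_{ij})+f_{ij}a_i-a_jf_{ij}.
\end{equation}

Let $\Phi^\tau:=\exp(\tau s_a)\Phi_0$, which has coefficients in $\kk[\tau]$. Say that a series $F$ with such coefficients has \emph{type} $(j,i)$ if
$$dF/d\tau\equiv D_aF+Fa_i-a_jF.$$
By \eqref{transport}, $\Phi^\tau_{ij}$ has type $(j,i)$ whenever \eqref{aij} holds. The series $e^{\mu e_i/2}$ has type $(i,i)$. The product of a series of type $(k,j)$ and a series of type $(j,i)$ has type $(k,i)$.

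Let $F$ be the left-hand side of (D) for $\Phi^\tau$, or that of (H) if $\mathcal L=\mathcal I$. Then $F$ has type $(0,0)$, so
$$d(F-1)/d\tau\equiv(D_a-\ad_a)(F-1).$$
The operator $D_a-\ad_a$ raises the degree, and it preserves the ideal by Lem.~\ref{lem:ideals}(a). Moreover, $F=1$ at $\tau=0$. Induction on the degree gives $F\equiv1$. Setting $\tau=1$ proves both statements.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:D}]
As $\Phi$ is the exponential of a Lie series, $\Phi^{-1}=S(\Phi)$. Thm.~\ref{thm:C}(a) then gives $\Phi(e_0,e_1)\equiv S(\Phi(e_1,e_0))$ modulo $\hat{\mathcal B}_\kk$. The word $w$ of an index of height $\leq2$ has at most four blocks. Hence $(\Phi|w)=(-1)^{\deg w}(\Phi|w^\dagger)$, where $w^\dagger$ is the word of the dual index. The depths of $w$ and $w^\dagger$ add up to $\deg w$, which implies the statement.
\end{proof}

\subsection{The pentagon}

\begin{proof}[Proof of Thm.~\ref{thm:C}(c)]
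After adding a trivial summand, we may assume that the representation has dimension $3$. Denote by $X_{ij}$ the image of $e_{ij}$, with indices taken modulo $5$.

\emph{First case: none of the five matrices $X_{i,i+1}$ is scalar.} By Lem.~\ref{lem:krv}(a), $a=b+c$ with $b\in(\widehat{\grt}_1)_\kk$ and $c\in\widehat{\krv}{}^0_\kk$. By Lem.~\ref{lem:ideals}, $s_a$ and $s_b$ induce the same operator on $\hat\V_\kk/\hat{\mathcal K}_\kk$. So $\Phi$ is congruent modulo $\hat{\mathcal K}_\kk$ to $\Phi_1:=\exp(s_b)\Phi_0$, which is an associator by Thm.~\ref{thm:known}(b).

The matrices $X_{i,i+1}$ and $X_{i+1,i+2}$ both commute with the nonscalar matrix $X_{i+3,i+4}$. Each factor of (P) thus has the same value for $\Phi$ as for $\Phi_1$, and (P) holds.

\emph{Second case: one of these matrices is scalar.} Equation (P) is invariant under cyclic shifts of the indices, so we may assume that $X_{45}$ is scalar. Set $U_i:=X_{i4}$ and $V_i:=X_{i5}$ for $i=1,2,3$. Then $[U_i,V_j]=0$ for $i\neq j$, and also for $i=j$ because $U_1+U_2+U_3$ is scalar.

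In $\mathfrak p_5$, one has $e_{12}=e_{34}+e_{35}+e_{45}$ and $e_{23}=e_{14}+e_{15}+e_{45}$. Modulo scalars, this gives
$$X_{12}=U_3+V_3,\qquad X_{23}=U_1+V_1,\qquad X_{34}=U_3,\qquad X_{51}=V_1 .$$
Since $\Phi$ is the exponential of a Lie series without linear term, the second and fifth factors of (P) are equal to $1$. The product of the other three is
$$\Phi(U_3,U_1)\Phi(V_3,V_1)\cdot\Phi(V_1,V_3)\cdot\Phi(U_1,U_3),$$
which is equal to $1$ by Thm.~\ref{thm:C}(b).
\end{proof}

\begin{thebibliography}{IKZ}

\bibitem[AT]{AT} A. Alekseev, C. Torossian, {\it The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. (2) 175 (2012), 415--463.

\bibitem[Ba]{Ba} H. Bachmann, {\it Multiple zeta values}, arXiv:2608.02230.

\bibitem[DeT]{DT} P. Deligne, T. Terasoma, {\it Harmonic shuffle relation for associators}, preprint (2005).

\bibitem[Dr]{Dr} V. Drinfeld, {\it On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991), 829--860.

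\bibitem[Ec]{Ec} J. Ecalle, {\it The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles}, CRM Series 12, Edizioni della Normale, Pisa, 2011, 27--211.

\bibitem[EF]{EF} B. Enriquez, H. Furusho, {\it Double shuffle Lie algebra and special derivations}, arXiv:2505.02265.

\bibitem[F]{F} H. Furusho, {\it Double shuffle relation for associators}, Ann. of Math. (2) 174 (2011), 341--360.

\bibitem[HR]{HR} M. Howarth, M. Ren, {\it Polylogarithmic characterizations of the reduced coaction Lie algebra and the double shuffle Lie algebra, and their relation to the Kashiwara--Vergne Lie algebra}, arXiv:2509.20275.

\bibitem[IKZ]{IKZ} K. Ihara, M. Kaneko, D. Zagier, {\it Derivation and double shuffle relations for multiple zeta values}, Compos. Math. 142 (2006), 307--338.

\bibitem[Kaj]{Kaj} J. Kajikawa, {\it Duality and double shuffle relations of multiple zeta values}, J. Number Theory 121 (2006), 1--6.

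\bibitem[Kat]{Kat} N. Katz, {\it Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.

\bibitem[Kaw]{Kaw} H. Kawamura, {\it Ecalle's senary relation and dimorphic structures}, arXiv:2509.21252.

\bibitem[KM]{KM} H. Kawamura, T. Maesaka, {\it Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

\bibitem[KT]{KT} N. Kawasaki, T. Tanaka, {\it On the duality and the derivation relations for multiple zeta values}, arXiv:1703.03956.

\bibitem[Ki]{Ki} A. Kimura, {\it Intersection of duality and derivation relations for multiple zeta values}, arXiv:2208.08556.

\bibitem[Li]{Li} Z. Li, {\it Derivation relations and duality for the sum of multiple zeta values}, arXiv:1704.06800.

\bibitem[R]{R} G. Racinet, {\it Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES 95 (2002), 185--231.

\bibitem[Re]{Re} M. Ren, {\it Double shuffle relations and double antipodes}, arXiv:2607.28163.

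\bibitem[S1]{S1} L. Schneps, {\it Double shuffle and Kashiwara--Vergne Lie algebras}, J. Algebra 367 (2012), 54--74.

\bibitem[S2]{S2} L. Schneps, {\it The double shuffle Lie algebra injects into the Kashiwara--Vergne Lie algebra}, arXiv:2504.14293.

\end{thebibliography}
\end{document}
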